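# The Helton–Vinnikov theorem in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raghavendra, Ryder and Srivastava asked for an efficient algorithm that finds the real symmetric determinantal representation of a bivariate real stable polynomial. We give one. For every ternary hyperbolic form of degree $n$ with rational coefficients, it computes $n\times n$ real symmetric Helton–Vinnikov matrices to $k$ bits, in deterministic time polynomial in $k$ and the input length. No smoothness or conditioning assumption is needed. The algorithm comes from a new formula for the matrices, which also gives a one-page proof of the Lax conjecture. We further compute, in polynomial time, an exact rational definite representation of a power of the form. We show that the eighth power always has one.

## 1. Introduction

Call a form $F\in\mathbb R[t,x,y]$ of degree $n\ge1$ *hyperbolic* if $F(1,0,0)=1$ and $t\mapsto F(t,x,y)$ has only real roots for all real $x,y$. Lax conjectured in 1958 that every such form can be written as
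$$F(t,x,y)=\det(tI-xA-yB),\qquad A,B \text{ real symmetric of size } n. \tag{1}$$
This follows from a theorem of Helton and Vinnikov [HV], as Lewis, Parrilo and Ramana observed [LPR].

Raghavendra, Ryder and Srivastava [RRS] showed how to test real stability of bivariate polynomials in polynomial time. They called the efficient construction of the Helton–Vinnikov matrices "the major open question in this area". We answer that question.

### Previous work

* **Real symmetric matrices of size $n$.** The original proof uses theta functions. Hanselka [Ha] gave an algebraic proof. Methods of computation based on polynomial systems, theta functions and homotopy continuation appear in [PSV, LP]. To our knowledge, no polynomial running time was known, even for smooth curves.
* **Hermitian matrices.** This weaker version is known to be much easier [PV, PSSV]. Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman [GKVW] reduced it to spectral factorization of a matrix polynomial. Dey, Kannan, Ryder and Srivastava [DKRS] gave a polynomial-time algorithm for approximate Hermitian spectral factorization. Over $\mathbb R$, this route leads to an approximate pencil of size $2n$ for $F^2$. It gives neither (1) nor an exact identity.
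* **Rational matrices.** Under a smoothness hypothesis, Kummer, Naldi and Plaumann [KNP] proved that the hyperbolicity cone of a rational $F$ is defined by a rational linear matrix inequality. Their construction has size quadratic in $n$.
* **More variables.** In general, no power of a hyperbolic form need have a definite determinantal representation [Br], and testing stability is coNP-hard [Ch]. Recent preprints show that hyperbolicity cones need not be spectrahedral [OAI], although those of strictly hyperbolic forms are [KN].

### Results

Let $\ell\ge n$ be the bit length of the dense coefficient list of the input. Running times count bit operations, and matrix norms are operator norms.

**Theorem 1 (optimal size).** *There is a deterministic algorithm with the following property. For every hyperbolic $F\in\mathbb Q[t,x,y]$ there is an exact solution $(A,B)$ of (1) such that, given $F$ and $\varepsilon=2^{-k}$, the algorithm outputs rational symmetric matrices within $\varepsilon$ of $A$ and $B$. Its running time is $\mathrm{poly}(\ell,k)$.*

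Exact rational output of size $n$ is impossible in general. Suppose a rational symmetric $2\times2$ pencil had as its determinant a nonzero multiple of $t^2-3x^2-3y^2$. It would map $\mathbb Q^3$ bijectively onto the rational symmetric matrices. The preimage of a rank-one matrix would be a nontrivial rational zero of this form, and there is none. Exact output becomes possible with larger matrices.

**Theorem 2 (exact rational output).** *Let $F\in\mathbb Q[t,x,y]$ be hyperbolic of degree $n$.*

*(a) In deterministic time $\mathrm{poly}(\ell)$ one can compute a positive integer $r<4n^2$ and rational symmetric matrices $S\succ0$, $A$, $B$ of size $rn$ such that*
$$\det(tS-xA-yB)=\det(S)\,F(t,x,y)^r. \tag{2}$$

*(b) Such matrices exist with $r=8$.*

By (2), the closed hyperbolicity cone of $F$ is exactly $\{tS-xA-yB\succeq0\}$. So every such cone, singular or not, has a rational linear matrix inequality of size $8n$. One of size $O(n^3)$ can be found in polynomial time.

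A nonzero real polynomial $p(x,y)$ is *real stable* if it has no zero with both coordinates in the open upper half-plane. The question of [RRS] is stated in these terms.

**Corollary 3.** *Let $p\in\mathbb Q[x,y]$ be real stable of total degree $n\ge1$. In time $\mathrm{poly}(\ell,k)$ one can compute $c\in\mathbb Q$ and, to within $2^{-k}$, real symmetric $n\times n$ matrices with*
$$p=c\det(xA_1+yA_2+A_0),\qquad A_1,A_2\succeq0 .$$
*In time $\mathrm{poly}(\ell)$ one can compute an exact rational identity of this form for $p^r$, with $r<4n^2$ and matrices of size $rn$.*

*Proof.* Let $p_h(x,y,w)$ be the homogenization of $p$. It is nonzero at each point $(e_1,e_2,0)$ with $e_1,e_2>0$, and real-rooted along real lines in these directions (Borcea and Brändén; see [RRS, §2]). Put $c=p_h(1,1,0)$. Then $F(t,u,v)=p_h(t-u,t,-v)/c$ is hyperbolic.

Substituting $(t,u,v)=(y,y-x,-1)$ in (1) gives $p=c\det(xA+y(I-A)+B)$. The eigenvalues of $A$ are the roots of $p_h(t-1,t,0)$, which lie in $[0,1]$. The same argument applies to (2), with $S$ in place of $I$. ∎

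### Method and conventions

As in [GKVW], we conjugate a companion matrix by a spectral factor. The new idea is to factor a different matrix function, which is not a polynomial. In it, each root of $F$ has weight $1/|\partial_tF|$.

With this weight, the spectral factor also factors Euler's residue form, the unimodular bilinear form that underlies [Ha]. The resulting pencil is then both Hermitian and symmetric, hence real (Section 2). Section 3 evaluates the formula with error bounds that remain valid when roots collide. Section 4 proves Theorem 2 and is independent of Sections 2 and 3.

We use standard deterministic polynomial-time routines for:

* linear algebra over $\mathbb Q(i)$ and determinants of univariate polynomial matrices;
* gcds of polynomials in a bounded number of variables;
* in Section 4 only, factoring in $\mathbb Q[x]$ [LLL] and approximating complex roots [Pan].

We have not optimized exponents.

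Factors of a hyperbolic form, normalized to be monic in $t$, are hyperbolic. By squarefree decomposition and direct sums, we may therefore assume that **$F$ is squarefree**. For Theorem 2 we use the same $r$ for all factors. The discriminant of $F$ in $t$ is then a nonzero binary form of degree $n(n-1)$. For rational $F$, rescaling $x$ and $y$ by a common denominator lets us assume that $F$ has integer coefficients.

## 2. A formula for the Helton–Vinnikov matrices

Integrals are over the unit circle $\mathbb T$ with normalized arc length. The Smirnov class $\mathcal N^+$ is the ring of quotients $u/v$ of bounded analytic functions on the unit disc with $v$ outer. It contains $H^2$, and its elements are determined by their boundary values. Its units are the outer functions, which satisfy $\log|u(0)|=\int\log|u|$. We use two classical facts.

**(F1) Smirnov's maximum principle** [Du, Ch. 2]. If a matrix with entries in $\mathcal N^+$ has norm at most $c$ almost everywhere on $\mathbb T$, then it has norm at most $c$ in the disc.

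**(F2) Spectral factorization** [WM, HL]. Let $W$ be an integrable positive semidefinite $n\times n$ matrix function on $\mathbb T$ with $\log\det W$ integrable. Then $W=Q^*Q$ almost everywhere, where $Q$ has entries in $H^2$ and $\det Q$ is outer.

Call $W$ *factorable* if $W=Q^*Q$ almost everywhere for some $Q\in GL_n(\mathcal N^+)$.

Let $F$ be a squarefree hyperbolic form with real coefficients, and put
$$g(z,s)=F\big(s,\;1+z,\;i(1-z)\big).$$
For $z=e^{2i\theta}$ we have $(1+z,\,i(1-z))=e^{i\theta}(2\cos\theta,2\sin\theta)$. So the roots $s_1,\dots,s_n$ of $g(z,\cdot)$ are real multiples of $e^{i\theta}$. Equivalently,
$$s_j=z\,\overline{s_j}\qquad(z\in\mathbb T). \tag{3}$$
Define
$$d_j=\partial_sg(z,s_j)=\prod_{k\ne j}(s_j-s_k),\qquad \Delta(z)=\prod_jd_j,\qquad v_j=(1,s_j,\dots,s_j^{n-1}).$$
Up to sign, $\Delta$ is the discriminant of $g$. It is a nonzero polynomial of degree at most $n(n-1)$.

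Let $C(z)$ be the matrix of multiplication by $s$ modulo $g$ in the basis $1,s,\dots,s^{n-1}$. Its entries are polynomials in $z$, and $v_jC=s_jv_j$. For $z\in\mathbb T$ with $\Delta(z)\neq0$, set
$$H=\sum_j\frac{v_j^Tv_j}{d_j},\qquad\qquad W=\sum_j\frac{v_j^*v_j}{|d_j|}. \tag{4}$$

Index rows and columns from $0$. By Lagrange interpolation, $H_{kl}$ is the coefficient of $s^{n-1}$ in $s^{k+l}\bmod g$. Thus $H$ is a polynomial matrix. Its entries are $0$ for $k+l<n-1$ and $1$ for $k+l=n-1$, so $\det H=\pm1$. Both $H$ and $HC=\sum_j s_jv_j^Tv_j/d_j$ are symmetric.

**Theorem 4.** *We have $\det W=1$, and there is $Q\in GL_n(\mathcal N^+)$ with*
$$Q^*Q=W\ \text{ a.e. on }\mathbb T,\qquad Q^TQ=H\ \text{ in the disc}.$$
*The matrix $T=Q(0)C(0)Q(0)^{-1}$ is symmetric. Its entrywise real and imaginary parts $A$ and $B$ satisfy (1).*

*Proof.* Let $E$ have rows $|d_j|^{-1/2}v_j$, and let $\Sigma=\operatorname{diag}(|d_j|/d_j)$, which is unitary. These matrices are only used pointwise, so the ordering of the roots does not matter. We have
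$$W=E^*E,\qquad H=E^T\Sigma E,\qquad ECE^{-1}=\operatorname{diag}(s_j).$$
In particular, $\det W=|\det H|=1$.

The function $|\Delta|^2W$ is bounded and has determinant $|\Delta|^{2n}$. By (F2), both it and the scalar function $|\Delta|^2$ are factorable. Dividing the factors gives $W=Q^*Q$ with $Q\in GL_n(\mathcal N^+)$. Hence $Q=UE$ almost everywhere, with $U$ unitary.

Consider
$$J=Q^{-T}HQ^{-1}\in GL_n(\mathcal N^+).$$
On the circle, $J=U^{-T}\Sigma U^{-1}$ is unitary. By (F1), both $J$ and $J^*=J^{-1}$ are boundary values of bounded analytic functions. So $J$ is constant.

Since $J$ is symmetric and unitary, it has a symmetric unitary square root: take a square root that is a polynomial in $J$. Replace $Q$ by $J^{1/2}Q$. This preserves $Q^*Q=W$ and gives $Q^TQ=H$.

Now put
$$M=QCQ^{-1}=Q^{-T}(HC)Q^{-1}.$$
This is a symmetric matrix over $\mathcal N^+$. On the circle it is unitarily similar to $\operatorname{diag}(s_j)$. So $M$ is bounded in the disc by (F1), and $M=zM^*$ on $\mathbb T$ by (3). Comparing Fourier coefficients gives $M=T+zT^*$, where $T=M(0)$.

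Since $T=A+iB$ is symmetric, so are $A$ and $B$, and $T^*=A-iB$. Therefore
$$g(z,s)=\det(sI-M)=\det\big(sI-(1+z)A-i(1-z)B\big).$$
By homogeneity, this is (1). ∎

Together with the squarefree reduction, this proves the Lax conjecture for all real hyperbolic ternary forms.

## 3. Proof of Theorem 1

Now let $F$ be squarefree with integer coefficients. We first compute the single matrix $G=Q(0)^*Q(0)$, and then recover a solution of (1) from it.

### 3.1 The Szegő mean

For any factorable function $P=R^*R$ with $R\in GL_n(\mathcal N^+)$, put $\mathcal G(P)=R(0)^*R(0)$. Thus $G=\mathcal G(W)$. The following properties are classical.

**Lemma 5.** *Let $P,P'$ be factorable.*

*(a) If $P\preceq P'$ a.e., then $\mathcal G(P)\preceq\mathcal G(P')$. In particular, $\mathcal G(P)$ does not depend on the factor $R$.*

*(b) $\log\det\mathcal G(P)=\int\log\det P$.*

*(c) If $b$ is a factorable scalar function, then $\mathcal G(bP)=e^{\int\log b}\,\mathcal G(P)$.*

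*(d) Suppose $P$ and $P^{-1}$ are bounded. Let $\mathcal T(P)=(P_{k-l})_{k,l\ge0}$ be the block Toeplitz operator formed from the Fourier coefficients of $P$. Then $\mathcal G(P)^{-1}$ is the top left $n\times n$ block of $\mathcal T(P)^{-1}$.*

*Proof.* For (a), write $P'=R'^*R'$. The matrix $RR'^{-1}$ is a contraction on $\mathbb T$, hence at $0$ by (F1). Parts (b) and (c) follow from the mean value formula for outer functions.

For (d), $R$ and $R^{-1}$ are bounded by (F1). So $\mathcal T(P)=\mathcal T(R)^*\mathcal T(R)$ has inverse $\mathcal T(R^{-1})\mathcal T(R^{-1})^*$. Finally, $\mathcal T(R^{-1})$ is block lower triangular with diagonal blocks $R(0)^{-1}$. ∎

Let $\rho$ be $1$ plus the sum of the absolute values of the real and imaginary parts of the coefficients of $g$. Then $|s_j|\le\rho$ on $\mathbb T$. Put
$$K=n^2(2\rho)^{3n^2},\qquad \Pi_j=|\Delta/d_j|^2\,v_j^*v_j,\qquad W_1=|\Delta|^2W=\sum_j|d_j|\,\Pi_j .$$
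Then $\log K\le\mathrm{poly}(\ell)$. Since $|d_j|\le(2\rho)^{n-1}$, on $\mathbb T$ we have
$$|d_j|\le K,\qquad \sum_j\Pi_j\preceq KI,\qquad W_1\preceq KI. \tag{5}$$

The leading coefficient of $\Delta$ is a nonzero Gaussian integer. Hence $|\Delta(z)|\ge\prod_\zeta|z-\zeta|$, where the product runs over the roots of $\Delta$ with multiplicity. This gives
$$\int\log|\Delta|\ge0,\qquad \int|\Delta|^{-1/(2n^2)}\le2. \tag{6}$$
The first inequality follows from Jensen's formula.

For the second, let $\zeta'$ be a point of $\mathbb T$ nearest to $\zeta$, and write $z=\zeta'e^{i\theta}$ with $|\theta|\le\pi$. Then $|z-\zeta|\ge|z-\zeta'|/2\ge|\theta|/\pi$, so $\int|z-\zeta|^{-1/2}\le2$. Now apply Hölder's inequality to the at most $n^2$ factors.

By Lemma 5, (5) and (6),
$$G\preceq\mathcal G(W_1)\preceq KI,\qquad\det G=1. \tag{7}$$
So $G$ has at most exponential condition number, even though $W$ may be unbounded.

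### 3.2 Replacing the weight by a Laurent polynomial

We use a dyadic version of Newman's rational approximation to the absolute value [Ne]. For an integer $N$ with $2^N\ge K$, define $\alpha,\beta\in\mathbb Q[u]$ and $\psi$ by
$$\nu(a)=\prod_{k=-N}^{N}(a+2^k)^{2N}=\beta(a^2)+a\,\alpha(a^2),\qquad \psi(a)=\frac{a^2\alpha(a^2)}{\beta(a^2)} .$$
For $u\ge0$ we have $\beta(u)\ge\beta(0)=1$. We claim that
$$0\le a-\psi(a)\le2^{-N}\qquad(0\le a\le2^N). \tag{8}$$

Indeed, $\omega=\nu(-a)/\nu(a)$ lies in $[0,1]$, and $a-\psi(a)=2a\omega/(1+\omega)\in[0,a]$. This settles the case $a\le2^{-N}$. Otherwise $2^k\le a\le2^{k+1}$ for some $k\in[-N,N]$. The corresponding factor gives $\omega\le9^{-N}$, and $2\cdot2^N9^{-N}\le2^{-N}$.

Put $\eta=2^{-N}K$ and
$$W_2=\eta I+\sum_j\psi(|d_j|)\,\Pi_j,\qquad b=\prod_j\beta(|d_j|^2),\qquad P=bW_2 .$$
By (5) and (8),
$$W_1\preceq W_2\preceq W_1+\eta I,\qquad P\succeq\eta I. \tag{9}$$

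The function $P$ can be computed exactly, without finding any roots. By (3), $|d_j|^2=z^{1-n}d_j^2$ and $(v_j^*v_j)_{kl}=z^{-k}s_j^{k+l}$. So the matrix
$$Z=z^{1-n}\,(\partial_sg)(z,C)^2$$
satisfies $v_jZ=|d_j|^2v_j$. It follows that $\det Z=|\Delta|^2$, that $b=\det\beta(Z)$, and that
$$P_{kl}=\eta\,b\,\delta_{kl}+z^{-k}\det(Z)\operatorname{tr}\!\big(C^{k+l}\,\alpha(Z)\operatorname{adj}\beta(Z)\big). \tag{10}$$

The polynomials $\alpha,\beta$ have degree $O(N^2)$ and dyadic coefficients of $O(N^3)$ bits. Hence $P$ is a Laurent polynomial over $\mathbb Q(i)$ whose degree and bit length are polynomial in $\ell$ and $N$. Formula (10) computes it in time $\mathrm{poly}(\ell,N)$.

**Lemma 6.** *Let $\widehat G=\mathcal G(P)/(\det\mathcal G(P))^{1/n}$ and $\gamma=8n^4(2^{-N}K^n)^{1/(4n^3)}$. If $\gamma\le1$, then $\|\widehat G-G\|\le2K\gamma$.*

*Proof.* The eigenvalues of $W_1$ are at most $K$ and have product $|\Delta|^{2n}$. So each is at least $K^{1-n}|\Delta|^{2n}$. By (9),
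$$W_1\preceq W_2\preceq\big(1+2^{-N}K^n|\Delta|^{-2n}\big)W_1 .$$
Put $X=e^{-\int\log|\Delta|^2}\,\mathcal G(W_2)$. By Lemma 5, $X\succeq G$ and
$$\log\det X=\int\log\frac{\det W_2}{\det W_1}\le n\int\log\big(1+2^{-N}K^n|\Delta|^{-2n}\big).$$
For $a\ge0$ and $0<\sigma\le1$ we have $\log(1+a)\le a^\sigma/\sigma$. Taking $\sigma=1/(4n^3)$ and using (6) gives $\log\det X\le\gamma$.

The eigenvalues of $G^{-1/2}XG^{-1/2}$ are therefore at least $1$ and have product at most $e^\gamma$. Hence $G\preceq X\preceq e^\gamma G$. By Lemma 5(c), $\widehat G=X/(\det X)^{1/n}$. So $e^{-\gamma}G\preceq\widehat G\preceq e^\gamma G$, and (7) finishes the proof. ∎

Thus $N=O(n^3\log(K/\varepsilon))$ gives $\|\widehat G-G\|\le\varepsilon$.

### 3.3 Computing the mean of a Laurent polynomial

We truncate the Toeplitz operator to an exponentially large matrix. We then halve its size repeatedly by the classical method of cyclic reduction [BGN].

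**Lemma 7.** *Let $P$ be an $n\times n$ Laurent polynomial over $\mathbb Q(i)$, given densely. Let $\lambda\in(0,1)$ be a given rational with $\lambda I\preceq P\preceq I$ on $\mathbb T$. Then $\mathcal G(P)^{-1}$ can be computed to within $\varepsilon$ in time polynomial in the input length and $\log(1/\varepsilon)$.*

*Proof.* Let $m\ge1$ bound the degree of $P$. Grouping $m$ consecutive blocks makes $\mathcal T=\mathcal T(P)$ block tridiagonal, with blocks of size $mn$. Let $\mathcal T_h$ be its leading section with $2^h$ block rows. Both operators have spectrum in $[\lambda,1]$.

The top left blocks of $(I-\mathcal T)^j$ and $(I-\mathcal T_h)^j$ agree for $j<2^h$. By the Neumann series, the top left blocks of the inverses differ by at most $2\lambda^{-1}(1-\lambda)^{2^h}$. This is at most $\varepsilon/2$ for some $h=O(\log(2/(\lambda\varepsilon)))$.

Consider a positive definite block tridiagonal matrix with an even number of block rows, indexed from $0$. Suppose its diagonal is $(X,D,\dots,D)$ and its superdiagonal is $(Y,\dots,Y)$. Eliminate the odd-indexed blocks. The Schur complement has the same shape and half as many block rows, with
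$$X'=X-YD^{-1}Y^*,\qquad D'=D-YD^{-1}Y^*-Y^*D^{-1}Y,\qquad Y'=-YD^{-1}Y .$$
Its inverse is a principal submatrix of the old inverse. So the step preserves both the spectral bounds and the top left block of the inverse. Starting from $\mathcal T_h$, we reach a single block in $h$ steps, storing only three blocks at a time.

To control bit lengths, round the three blocks after each step to a fixed dyadic grid. Keep $X$ and $D$ Hermitian, and make the error in each block at most $\delta$. Each rounding changes the represented matrix by at most $3\delta$.

If $3h\delta\le\lambda/2$, all represented matrices have spectrum in $[\lambda/2,2]$. Their stored entries then have $O(\log(mn/\delta))$ bits, and each rounding changes the inverse by at most $12\delta/\lambda^2$. Take $\delta=\varepsilon\lambda^2/(24h)$, invert the final block, and output its top left $n\times n$ corner. By Lemma 5(d), the total error is at most $\varepsilon$. ∎

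Apply Lemma 7 to $P/\Lambda$ with $\lambda=\eta/\Lambda$. Here $\Lambda>\max_{\mathbb T}\|P\|$ is an integer read off from the coefficients of $P$. The matrix $\mathcal G(P/\Lambda)$ has spectrum in $[\lambda,1]$, so inverting and normalizing the determinant lose only polynomially many bits. By Lemma 6, **$G$ can be computed to within $\varepsilon$ in time $\mathrm{poly}(\ell,\log(1/\varepsilon))$.**

### 3.4 Recovering the matrices

Let $Q_0=Q(0)$ be as in Theorem 4, so that $Q_0^*Q_0=G$ and $Q_0^TQ_0=H(0)$. For real $c$, put $X_c=\operatorname{Re}Q_0+c\operatorname{Im}Q_0$. Two associated matrices are explicit in terms of $G$:
$$R_c:=X_c^TQ_0=\tfrac12\big((1-ic)H(0)+(1+ic)G\big),\qquad \Gamma_c:=X_c^TX_c=\operatorname{Re}\big((1-ic)R_c\big).$$

The polynomial $c\mapsto\det X_c$ has degree at most $n$. Its value at $c=i$ is $\det Q_0$, which has modulus $1$. The Lagrange basis polynomials for the nodes $0,\dots,n$ have modulus at most $(n+1)^n$ at $i$. So $\det\Gamma_c\ge(n+1)^{-2n-2}$ for some $c\in\{0,\dots,n\}$.

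Using $\mathrm{poly}(\ell)$ bits of $G$, choose $c$ in this set with $\det\Gamma_c\ge\frac12(n+1)^{-2n-2}$. This choice is independent of $\varepsilon$.

Let $\Gamma_c=\Theta\Theta^T$ be the Cholesky factorization. Then $O=\Theta^{-1}X_c^T$ is real orthogonal, and
$$OTO^T=\Theta^{-1}R_c\,C(0)\,R_c^{-1}\Theta. \tag{11}$$
By Theorem 4, the real and imaginary parts of (11) are symmetric and satisfy (1).

By (7) and the choice of $c$, the matrices $R_c$, $\Gamma_c$ and their inverses have norm at most $2^{\mathrm{poly}(\ell)}$. The leading principal minors of $\Gamma_c$ therefore lie between $2^{-\mathrm{poly}(\ell)}$ and $2^{\mathrm{poly}(\ell)}$. Each nonzero entry of $\Theta$ is a minor of $\Gamma_c$ divided by the square root of a product of two leading principal minors.

Hence $k+\mathrm{poly}(\ell)$ bits of $G$ suffice to evaluate (11) to within $2^{-k}$, in polynomial time. We symmetrize the result and output its real and imaginary parts. This proves Theorem 1. ∎

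## 4. Proof of Theorem 2

We follow the general plan of [Ha], which is to find a lattice on which multiplication by $t$ is self-adjoint for a definite unimodular form. Over $\mathbb Q$ we need several copies of the coordinate ring of the curve. We glue them with a matrix that plays the role of $\sqrt{-1}$.

### 4.1 The gluing matrix

**Lemma 8.** *Let $q\in\mathbb Q[x]$ be squarefree of degree $D$, with no real roots.*

*(a) Given a power of two $m\ge D$, one can compute a rational $c>0$ and $\Omega\in\mathbb Q[x]^{m\times m}$ with*
$$\Omega^T\Omega\equiv-cI\pmod q,$$
*in time polynomial in $m$ and the bit length of $q$.*

*(b) Such a matrix exists with $m=4$ and $c=1$.*

*Proof.* We may assume $D>0$.

(b) For each irreducible factor $p$ of $q$, the number field $\mathbb Q[x]/(p)$ has no real embedding. By the Hasse–Minkowski theorem [Lam], every quadratic form in five variables over such a field is isotropic. So $-1$ is a sum of four squares in it. By Chinese remaindering, $-1\equiv h_1^2+\dots+h_4^2\pmod q$. Let $\Omega$ be the matrix of multiplication by the quaternion with coordinates $h_1,\dots,h_4$.

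(a) *First we write a negative rational as a sum of $D$ squares modulo $q$.* As is usual for rational sums of squares, we round a real solution and absorb the error. Let $\tau=\sum_{k=0}^{D-1}x^{2k}$. Choose square roots of $-\tau$ at the roots of $q$, taking conjugate values at conjugate roots. Interpolation gives a real polynomial $a_*$ of degree less than $D$ with $a_*^2+\tau\equiv0\pmod q$.

By the standard bounds on root size and root separation, the Lagrange basis polynomials have coefficients at most exponential in a polynomial of the input length. The same bound holds for $a_*$ and for the quadratic map $a\mapsto(a^2+\tau)\bmod q$. So approximating $a_*$ to polynomially many bits, which takes polynomial time, yields $a\in\mathbb Q[x]$ with
$$(a^2+\tau)\bmod q=\sum_{k<D}e_kx^k,\qquad\sum_k|e_k|\le\tfrac12 .$$
Then the congruence
$$a^2+\sum_{k=1}^{D-1}\Big(x^k-\frac{e_k}2\Big)^2\equiv-c\pmod q,\qquad c=1-e_0-\frac14\sum_{k\ge1}e_k^2>0,$$
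holds exactly. Padding with zeros, we have $\sum_{j=1}^mh_j^2\equiv-c$.

*Next we build the matrix.* Factor $q$ and work in each field $\mathbb Q[x]/(p)$. We use Pfister's doubling construction (see [Lam]) to find $\Omega$ with $\Omega^T\Omega=(\sum h_j^2)I$. For a list of length one, take $\Omega=(h_1)$.

Suppose the two halves of a list have sums of squares $a_1,a_2$ and matrices $\Omega_1,\Omega_2$. If $a_1=0$ in the field, take $\Omega_2\oplus\Omega_2$, and proceed symmetrically if $a_2=0$. Otherwise we also have $\Omega_i\Omega_i^T=a_iI$, and
$$\Omega=\begin{pmatrix}\Omega_1&-a_1^{-1}\Omega_1\Omega_2^T\Omega_1\\ \Omega_2&\Omega_1\end{pmatrix}$$
satisfies $\Omega^T\Omega=(a_1+a_2)I$.

Store each matrix as an integer polynomial matrix over one common polynomial denominator, without reducing modulo $p$. Each level multiplies the degrees and coefficient bit lengths by at most an absolute constant, and adds a polynomial term. There are $\log_2m$ levels, so all sizes stay polynomial. Finally, reduce modulo each $p$ and apply Chinese remaindering. ∎

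### 4.2 A lattice

Substitute $y\mapsto y+kx$ for a suitable $k\in\{0,\dots,n^2\}$, so that $F(t,1,0)$ has distinct roots. Put $f(x,t)=F(t,x,1)$. Its discriminant $\delta(x)$ then has degree exactly $n(n-1)$. For real $x$, its roots $t_j(x)$ are real and of size $O(1+|x|)$. Let
$$L=\mathbb Q[x][t]/(f)\ \subset\ \mathcal A=\mathbb Q(x)[t]/(f),\qquad \langle u,v\rangle=\operatorname{Tr}(uv)=\sum_ju(x,t_j)\,v(x,t_j).$$
If $u\ne0$, then $\langle u,u\rangle$ is positive at all but finitely many real $x$. Multiplication by $t$ is self-adjoint.

A *lattice* is a finitely generated $\mathbb Q[x]$-submodule of full rank. Its dual, marked by $\#$, consists of the elements that pair with it into $\mathbb Q[x]$. Duals of $t$-invariant lattices are $t$-invariant. The Gram matrix of $1,t,\dots,t^{n-1}$ has determinant $\delta$. So $L\subseteq L^\#\subseteq\delta^{-1}L$ and
$$\dim_{\mathbb Q}L^\#/L=n(n-1).$$

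Let $\pi$ be the product of the distinct monic irreducible factors of $\delta$. Let $q$ be the product of those with no real root. To handle real singularities, we use the "middle lattice" construction of [Se]:
$$L_1=\sum_{j=0}^{n^2}\big(\pi^{-j}L\cap\pi^jL^\#\big).$$

**Lemma 9.** *The lattice $L_1$ is $t$-invariant, $L\subseteq L_1\subseteq L_1^\#$, and $qL_1^\#\subseteq L_1$.*

*Proof.* Invariance is clear, and the term $j=0$ is $L$. We check the other inclusions after localizing at each irreducible $p\in\mathbb Q[x]$. If $p\nmid\delta$, all the lattices coincide there.

Suppose $p\mid\delta$. A symmetric form over a discrete valuation ring in which $2$ is a unit can be diagonalized. So the localization of $L$ has an orthogonal basis $(e_a)$, where $\langle e_a,e_a\rangle$ has $p$-adic valuation $k_a\in[0,n^2]$. Locally, $L^\#$ has basis $(p^{-k_a}e_a)$. Since
$$\min_{0\le j\le n^2}\max(-j,\;j-k_a)=-\lfloor k_a/2\rfloor,$$
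$L_1$ has basis $(p^{-\lfloor k_a/2\rfloor}e_a)$. The self-pairings of these vectors have valuation $0$ or $1$, according to the parity of $k_a$. Hence locally $pL_1^\#\subseteq L_1\subseteq L_1^\#$.

Finally, suppose $p$ has a real root. Then $k_a$ is the order of vanishing at that root of the nonnegative function $\langle e_a,e_a\rangle$. So every $k_a$ is even, and locally $L_1=L_1^\#$. ∎

Take $m,c,\Omega$ from Lemma 8 and put $r=2m$. On $\mathcal A^r=\mathcal A^m\oplus\mathcal A^m$ define
$$\Phi\big((u,v),(u',v')\big)=c\langle u,u'\rangle+\langle v,v'\rangle,$$
where the pairings are summed over coordinates. Let
$$L_2=\{(u,\ \Omega u+v):\ u\in(L_1^\#)^m,\ v\in L_1^m\}.$$
This lattice is $t$-invariant and contains $L_1^r$. The pairing of two of its elements is
$$\langle u,(cI+\Omega^T\Omega)u'\rangle+\langle\Omega u,v'\rangle+\langle v,\Omega u'\rangle+\langle v,v'\rangle .$$
By Lemmas 8 and 9, every term lies in $\mathbb Q[x]$. So $\Phi(L_2,L_2)\subseteq\mathbb Q[x]$.

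Duality gives $\dim L^\#/L_1^\#=\dim L_1/L$. Hence
$$\dim_{\mathbb Q}L_2/L^r=m\dim L_1^\#/L_1+2m\dim L_1/L=m\dim L^\#/L=r\binom n2. \tag{12}$$

### 4.3 The pencil

Write each of the $r$ coordinates of an element of $\mathcal A^r$ as $\sum_{a=0}^{n-1}w_a(x)t^a$. Let $V\subseteq L_2$ be the $\mathbb Q$-subspace on which $w_a=O(x^{-a})$ as $x\to\infty$, for every $a$ and every coordinate.

We claim that $\dim V\ge rn$. Each class in $L_2/L^r$ has a unique representative in which all the $w_a$ vanish at infinity. By (12), these representatives form a space of dimension $r\binom n2$. Allowing an added constant in each $w_0$ gives $r$ more dimensions. For $a\ge1$, the condition $w_a=O(x^{-a})$ then imposes $a-1$ linear equations per coordinate. So
$$\dim V\ge r\binom n2+r-r\binom{n-1}2=rn .$$

For $w\in V$, the values $w(x,t_j(x))$ stay bounded as $x\to\infty$. So for $w,w'\in V$, the polynomial $\Phi(w,w')$ is constant, and the polynomial $\Phi(w,tw')$ has degree at most one. Moreover, $\Phi(w,w)>0$ if $w\neq0$.

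Choose $\mathbb Q$-independent elements $w^{(1)},\dots,w^{(rn)}$ of $V$. Define rational symmetric matrices by
$$S_{ij}=\Phi(w^{(i)},w^{(j)}),\qquad xA_{ij}+B_{ij}=\Phi(w^{(i)},tw^{(j)}).$$
Then $S\succ0$, so the $w^{(i)}$ form a basis of $\mathcal A^r$ over $\mathbb Q(x)$. In this basis, multiplication by $t$ has matrix $S^{-1}(xA+B)$. Its characteristic polynomial is $f^r$. Thus
$$\det(tS-xA-B)=\det(S)\,f^r,$$
and homogenizing gives (2). Lemma 8(b) gives $r=8$, which proves part (b).

For part (a), let $m$ be the least power of two with $m\ge n^2$, where $n$ is the degree before the squarefree reduction. Then $m\ge\deg q$ and $r<4n^2$.

It remains to bound the running time. The lattice $L^\#$ is generated by the columns of the inverse Gram matrix. The lattices used to define $L_1$, as well as $L_1^\#$, all lie between $\pi^{n^2}L$ and $\pi^{-n^2}L$. Represent them as subspaces of $\pi^{-n^2}L/\pi^{n^2}L$, which has dimension at most $2n^5$ over $\mathbb Q$. Represent $L_2$ in the direct sum of $r$ copies of this space.

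We compute in turn the intersections, their sum $L_1$, its dual, $L_2$ and $V$. Each stage is rational linear algebra of polynomial dimension on the output of earlier stages. The number of stages is fixed, so the bit lengths and the total time are polynomial. ∎

Theorem 2(b) is an existence statement. We do not know whether a bounded exponent $r$ can be achieved in polynomial time. By the proof above, it would suffice to do so in Lemma 8.
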